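\documentclass{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\p}{\partial}
\numberwithin{equation}{section}

\title[Hypersurfaces with arbitrary convex Gauss image]{Hessian curvature hypersurfaces with arbitrary convex Gauss image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study strictly convex graphs of constant $k$-Hessian curvature over a bounded convex domain $\Omega\subset\R^n$ whose Gauss image is a prescribed convex domain $\tilde\Omega$ of the hemisphere. The domains need not be smooth or strictly convex, and $\tilde\Omega$ may reach the equator. We prove that the problem is solvable for every $\Omega$ if and only if $\tilde\Omega$ touches the equator in a set of dimension less than $k$. In the other cases we find the obstruction, and for $C^1$ domains $\Omega$ we obtain a necessary and sufficient condition for existence, together with uniqueness. For the whole hemisphere the condition is explicit, and extends Giusti's condition for the mean curvature to all $k$.
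\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $1\le k\le n$, and let $\Omega$ be a bounded convex domain in $\R^n$. The graph $M_u$ of a function $u$ on $\Omega$ has upward unit normal $N=(-Du,1)/\sqrt{1+|Du|^2}$, with values in the open hemisphere $\Sp^n_+$. We call $u$ strictly convex if $D^2u>0$. Let $\tilde\Omega\subset\Sp^n_+$ be a geodesically convex domain. The second boundary value problem asks for a constant $c>0$ and a strictly convex $u\in C^\infty(\Omega)$ such that
\begin{equation}\label{eq}
\sigma_k(\kappa[M_u])=c\quad\text{in }\Omega
\end{equation}
and $N(M_u)=\tilde\Omega$. Here $\sigma_k(\kappa[M_u])$ is the $k$-th elementary symmetric function of the principal curvatures. Under the projection $N\mapsto Du$, the domain $\tilde\Omega$ corresponds to a convex domain $\Omega^*\subset\R^n$, and the boundary condition becomes
\begin{equation}\label{bc}
Du(\Omega)=\Omega^*.
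\end{equation}
The domain $\Omega^*$ is unbounded exactly when the closure of $\tilde\Omega$ meets the equator.

For Monge--Amp\`ere equations, the regularity theory under \eqref{bc} is due to Caffarelli \cite{C92,C96} and Urbas \cite{U97}, and Chen--Liu--Wang \cite{CLW} removed the uniform convexity of the domains. Urbas treated Hessian equations in \cite{U01} and a class of curvature equations in \cite{U02}. Huang--Wei--Ye \cite{HWY} considered constant mean curvature. For general $k$, Huang--Qu--Wang--Wo proved the following result \cite[Theorem 1.1]{HQWW}, and they studied the associated flow in \cite{HQWW2}.

\begin{thmA}
Let $\Omega$ and $\Omega^*$ be bounded convex domains with smooth boundaries of positive principal curvatures. Then \eqref{eq}--\eqref{bc} has a solution $u\in C^\infty(\bar\Omega)$ with $D^2u>0$ on $\bar\Omega$. The constant $c$ is unique, and $u$ is unique up to an additive constant.
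\end{thmA}

Gauss images that reach the equator have been studied in two classical cases. For $k=1$ and $\tilde\Omega=\Sp^n_+$ one obtains capillary surfaces with zero contact angle. Giusti \cite{G} characterized the domains that carry them; see also \cite{LS}, and \cite{K} for convexity. For a convex domain his condition amounts to a bound on the mean curvature of $\p\Omega$, by \cite{G} in the plane and by Alter--Caselles--Chambolle \cite{ACC} in general. For $k=n$ the equation is of Monge--Amp\`ere type, and the whole hemisphere was treated by Urbas \cite{U84,U91}.

In this paper we consider all $k$ and all convex pairs $(\Omega,\tilde\Omega)$. Two numbers govern the problem. The first is
\begin{equation}\label{ck}
c_k=\inf_M\ \sup_M\sigma_k(\kappa[M]),
\end{equation}
where $M$ runs over the smooth strictly convex graphs in $\Omega\times\R$ whose Gauss map is a diffeomorphism onto $\tilde\Omega$. Pieces of small spheres are admissible. We will see that $c_k$ is positive, and is the limit of the constants of Theorem A along an approximation of the domains.

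The second number comes from the contact with the equator. Put
\[
\Gamma=\{\theta\in\Sp^{n-1}:(-\theta,0)\in\overline{\tilde\Omega}\},\qquad E=\operatorname{span}\Gamma,\qquad d=\dim E.
\]
Thus $\Gamma$ has dimension $d-1$. Let $\Omega_E$ be the orthogonal projection of $\Omega$ onto $E$. By Alexandrov's theorem, $\p\Omega_E$ has $d-1$ radii of curvature at almost every outer normal $\theta\in E\cap\Sp^{n-1}$. Let $\kappa^E(\theta)$ denote their reciprocals. We define
\begin{equation}\label{gk}
\gamma_k=\operatorname*{ess\,sup}_{\theta\in\Gamma}\sigma_k(\kappa^E(\theta))\quad\text{if }d>k,\qquad \gamma_k=0\quad\text{if }d\le k,
\end{equation}
with $\sigma_k=+\infty$ where a radius vanishes. If $\p\Omega$ is smooth with positive curvatures, $\gamma_k$ is the maximum of the $k$-Hessian curvature of $\p\Omega_E$ over the points whose normal lies in $\Gamma$.

Our main result is the following.

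\begin{theorem}\label{t1}
Let $\Omega\subset\R^n$ be any bounded convex domain and $\tilde\Omega\subset\Sp^n_+$ any convex domain.
\begin{enumerate}
\item[(i)] If \eqref{eq}--\eqref{bc} has a solution, then $c=c_k$ and $\gamma_k\le c_k$.
\item[(ii)] If $\gamma_k<c_k$, then a solution exists and is unique up to an additive constant.
\item[(iii)] The same holds if $\gamma_k=c_k$, provided that $\p\Omega$ is $C^1$ or $\Gamma$ is a great sphere.
\end{enumerate}
In particular, for a $C^1$ domain $\Omega$ the problem is solvable if and only if $\gamma_k\le c_k$.
\end{theorem}

This determines all the Gauss images for which existence is unconditional.

\begin{theorem}\label{t2}
If $\dim\Gamma<k$, then \eqref{eq}--\eqref{bc} is solvable, uniquely up to an additive constant, for every bounded convex domain $\Omega$. This includes every $\tilde\Omega$ that is compactly contained in $\Sp^n_+$ or touches the equator at one point. If $\dim\Gamma\ge k$, there is an ellipsoid $\Omega$ for which no solution exists.
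\end{theorem}

For the whole hemisphere the criterion involves only the geometry of $\Omega$. For a bounded convex domain $K$, let $\mathcal V_k(K)$ be the coefficient of $t^k$ in the Steiner polynomial $|K+tB_1|$. If $\p K$ is $C^2$, then $\mathcal V_k(K)=\frac1k\int_{\p K}\sigma_{k-1}(\kappa[\p K])$.

\begin{theorem}\label{t3}
Let $\tilde\Omega=\Sp^n_+$, and let $\Omega$ be any bounded convex domain. Then $c_k$ is the minimum of $\mathcal V_k(K)/|K|$ over convex domains $K\subset\Omega$. The problem \eqref{eq}--\eqref{bc} is solvable if and only if $\gamma_k\le\mathcal V_k(\Omega)/|\Omega|$, and the solution is then unique up to an additive constant.

If $\p\Omega$ is smooth with positive curvatures, the condition reads
\begin{equation}\label{giusti}
\max_{\p\Omega}\sigma_k(\kappa[\p\Omega])\le\frac1{k|\Omega|}\int_{\p\Omega}\sigma_{k-1}(\kappa[\p\Omega]).
\end{equation}
In this case the support function of $M_u$ is smooth on the closed hemisphere if and only if the inequality is strict.
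\end{theorem}

\begin{rem}
The proviso in Theorem \ref{t1}(iii) cannot be omitted. Proposition \ref{example} gives a planar domain with corners for which $\gamma_1=c_1$ and there is no solution. We do not classify the pairs with $\gamma_k=c_k$ outside (iii). Regularity up to the boundary is asserted only in Theorem \ref{t3}.
\end{rem}

Let us describe the main points of the proof. The boundary estimates behind Theorem A depend on the curvatures of both boundaries and on $\sup|Du|$, so they are lost in the limit. We show instead that the limit always solves the problem on a convex subdomain $\Omega'\subset\Omega$. For this we combine a version of Caffarelli's localization argument \cite{C90,C92} with a Pogorelov estimate as in \cite{CW,SUW} and the constant rank theorem \cite{BG}.

The main difficulty is to decide whether $\Omega'=\Omega$, and to prove uniqueness when $u$ may be unbounded. Both follow from a barrier whose curvature near the equator is strictly less than $c_k$. In the critical case $\gamma_k=c_k$, the boundary of $\Omega$ provides no such barrier. We obtain one from the limit hypersurface itself, by taking Minkowski averages first of its vertical dilations and then of the horizontal slices of the result.

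Section 2 contains the dual formulation and a regularization lemma. In Section 3 we derive the theorems from three propositions. These are proved in Section 4 (interior regularity), Section 5 (barriers) and Section 6 ($C^2$ estimates on the hemisphere).

\section{Preliminaries}

We assume $0\in\Omega$, write $h$ for the support function of $\Omega$, and fix a ball $B_{d_0}(y_0)\Subset\Omega^*$. Let $\mathcal R$ be the recession cone of $\Omega^*$, so that $\Gamma=\mathcal R\cap\Sp^{n-1}$. ``Homogeneous'' means positively homogeneous of degree one.

\subsection{The curvature functions}
For a positive definite form $A$ on a Euclidean space of dimension $l$, put
\[
F(A)=\sigma_k(A)^{1/k},\qquad F^*(A)=1/F(A^{-1}).
\]
If $l<k$, then $F^*=+\infty$. If $l\ge k$, then $F^*=(\sigma_l/\sigma_{l-k})^{1/k}$. In this case $F$ and $F^*$ are concave, increasing and homogeneous. They extend continuously to $A\ge0$, with $F^*=0$ on singular forms. Up to dimensional constants, $F^k$ is the product of the $k$ largest eigenvalues and $(F^*)^k$ is the product of the $k$ smallest. The Maclaurin inequalities give $F\ge\det^{1/l}$ and $\sigma_{k-1}\ge F^{k-1}$.

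Let $J$ be a linear map from another Euclidean space with $|J\zeta|\ge a|\zeta|$, $a>0$. The min-max principle gives
\begin{equation}\label{J}
F^*(J^TAJ)\ge a^2F^*(A).
\end{equation}
The inequality is strict if $A>0$, $l\ge k$ and $J$ is not onto.

\subsection{The support function and the Legendre transform}
For a locally convex homogeneous function $V$ on a cone in a Euclidean space, we set
\[
F^*[V](Z)=|Z|\,F^*\big(D^2V(Z)|_{Z^\perp}\big)
\]
at the points of twice differentiability. By \eqref{J}, restricting a smooth $V$ to a subspace does not decrease $F^*[V]$. The inequality $\gamma_k\le\rho^{-k}$ means that $F^*[h|_E]\ge\rho$ a.e.\ on $\Gamma$.

To a convex function $v$ on $\Omega^*$ we associate $V(y,s)=s\,v(y/s)$, $s>0$. With $w=\sqrt{1+|y|^2}$ and $b=(I+y\otimes y)^{1/2}$ one has (see \cite[Sections 2 and 5]{HQWW})
\[
F^*[v](y):=F^*[V](y,1)=G(y,D^2v),\qquad G(y,A)=F^*(w\,bAb).
\]
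If $v$ is the Legendre transform of $u$, then $w\,bD^2v\,b$ is the inverse of the curvature matrix $w^{-1}b^{-1}D^2u\,b^{-1}$. Hence \eqref{eq} becomes $F^*[v]=c^{-1/k}$, and \eqref{ck} becomes
\begin{equation}\label{r}
r:=c_k^{-1/k}=\sup\Big\{\inf_{\Omega^*}F^*[\xi]:\ \xi\in C^\infty(\Omega^*),\ D^2\xi>0,\ D\xi(\Omega^*)\subset\Omega\Big\}.
\end{equation}
Since $|b\zeta|^2=|\zeta|^2+(y\cdot\zeta)^2$, the derivatives $D_y$ and $y\cdot D_y$ of $\log|b\zeta|$ and of $\log w$ are bounded. Therefore \eqref{J} gives
\begin{equation}\label{Gy}
|D_yG|+|y\cdot D_yG|\le CG\quad\text{for all }y\in\R^n.
\end{equation}

\begin{lemma}\label{contact}
Let $(u,c)$ solve \eqref{eq}--\eqref{bc}, and let $v(y)=\sup_\Omega(x\cdot y-u)$ on $\R^n$. Suppose that $\xi$ is convex near $y\in\overline{\Omega^*}$ and has a subgradient $x\in\Omega$ at $y$. If $v-\xi$ has a local minimum at $y$ relative to $\overline{\Omega^*}$, then $y\in\Omega^*$. If $\xi$ is also $C^2$ near $y$, then $F^*[\xi](y)\le c^{-1/k}$.
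\end{lemma}
\begin{proof}
The point $y$ minimizes the convex function $z\mapsto v(z)-x\cdot z$ on $\overline{\Omega^*}$, locally and hence globally. The only minimum point of this function in $\R^n$ is $Du(x)\in\Omega^*$. So $y=Du(x)$, and $D^2\xi\le D^2v$ there.
\end{proof}

Note that this $v$ is Lipschitz and $v(y)=h(y)+o(|y|)$. Thus $V$ extends continuously to $s=0$, with $V(\cdot,0)=h$.

\subsection{Regularization}

\begin{lemma}\label{reg}
Let $\mathcal C$ be a closed convex cone with interior points in a space of dimension greater than $k$. Let $V$ be continuous, convex and homogeneous on $\mathcal C$, with $F^*[V]\ge\rho>0$ a.e. For $0<\epsilon<\rho$ there is a homogeneous $V_\epsilon$, smooth near $\mathcal C\setminus\{0\}$, such that at every unit vector of $\mathcal C$
\[
D^2V_\epsilon\ge0,\qquad F^*[V_\epsilon]\ge\rho-\epsilon,\qquad |V_\epsilon-V|\le\epsilon,
\]
and $DV_\epsilon$ is within $\epsilon$ of the closed convex hull of the gradients of $V$.
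\end{lemma}
\begin{proof}
Choose $e$ with $B_2(e)\subset\mathcal C$, and put $T(Z)=Z+\eta|Z|e$. For unit $Z\in\mathcal C$ we have $B_{2\eta}(T(Z))\subset\mathcal C$. By convexity and uniform continuity, $|DV|=o(1/\eta)$ on $B_\eta(T(Z))$ as $\eta\to0$.

Let $V_1(Z)=\int V(OZ)\chi(O)\,dO$, where $\chi$ is a smooth probability density on the rotations with $|O-I|<\eta^2$. Near the points $T(Z)$ this function is smooth. It satisfies $F^*[V_1]\ge\rho$, because $F^*$ is concave and the singular part of $D^2V$ is nonnegative. For $V_\epsilon=V_1\circ T+\frac\epsilon2|Z|$ and small $\eta$,
\[
D^2V_\epsilon=(DT)^TD^2V_1\,DT+\big(\eta\,e\cdot DV_1+\tfrac\epsilon2\big)D^2|Z|\ge(DT)^TD^2V_1\,DT.
\]
Since $DT=I+O(\eta)$ and $\eta|DV_1|\to0$, the assertions follow from \eqref{J}.
\end{proof}

\section{Existence and uniqueness}

Choose bounded convex domains $\Omega_j,\Omega_j^*$ with smooth boundaries of positive curvatures, such that
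\[
\Omega_{j+1}\Subset\Omega_j,\quad \bigcap\Omega_j=\bar\Omega,\qquad B_{d_0}(y_0)\subset\Omega_j^*\Subset\Omega^*_{j+1},\quad\bigcup\Omega_j^*=\Omega^*.
\]
Let $u_j$ be the solutions given by Theorem A, with constants $r_j^{-k}$. Let $v_j(y)=\max_{\bar\Omega_j}(x\cdot y-u_j)$ on $\R^n$, normalized by $v_j(y_0)=0$.

For $y\in\p\Omega_j^*$, let $\nu^*$ be the outer normal of $\Omega^*_j$ at $y$, and $\nu$ that of $\Omega_j$ at $Dv_j(y)$. Differentiating the boundary condition gives
\begin{equation}\label{obl}
D^2v_j\,\nu=\mu\nu^*\ \text{ with }\mu>0,\qquad\text{hence }\nu\cdot\nu^*>0.
\end{equation}
If $\xi\in C^2(\overline{\Omega_j^*})$ is convex and $D\xi$ takes values in $\Omega_j$, then $D_\nu(\xi-v_j)<0$ on $\p\Omega_j^*$. Consequently
\begin{equation}\label{cmp}
\text{every maximum point of $\xi-v_j$ in $\overline{\Omega_j^*}$ is interior, and $F^*[\xi]\le r_j$ there.}
\end{equation}
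In particular $r\le r_{j+1}\le r_j$, so $c_k>0$. Put $r_\infty=\lim r_j$. Along a subsequence, $v_j$ converges locally uniformly on $\R^n$ to a convex function $v$ whose subgradients lie in $\bar\Omega$. Define
\[
u(x)=\sup_{y\in\Omega^*}(x\cdot y-v(y))\in(-\infty,+\infty],\qquad \Omega'=\Omega\cap\operatorname{int}\{u<\infty\}.
\]

\begin{prop}\label{interior}
The convex domain $\Omega'$ is nonempty, $u_j\to u$ in $C^\infty_{\rm loc}(\Omega')$, $D^2u>0$ in $\Omega'$, and $Du(\Omega')=\Omega^*$.
\end{prop}

It follows that $v$ is admissible in \eqref{r}. Hence $r_\infty=r$, and $F^*[v]=r$ in $\Omega^*$.

\begin{prop}\label{barrier}
Assume the hypothesis of Theorem \ref{t1}(ii) or (iii). For every $\epsilon>0$ there are $\delta,R>0$ and a convex $\xi\in C^\infty(\Omega^*)$ such that $D\xi(\Omega^*)\subset\Omega$,
\[
F^*[\xi]\ge r+3\delta\ \text{ in }\Omega^*\setminus B_R,\qquad \lim_{t\to\infty}\frac{\xi(y_0+t\theta)}t\ge h(\theta)-\epsilon\ \text{ for }\theta\in\Gamma.
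\]
\end{prop}

\begin{prop}\label{boundary}
Let $\tilde\Omega=\Sp^n_+$, let $\p\Omega$ be smooth with positive curvatures, and let $\gamma_k<c_k$. Then the support function of a solution is smooth on the closed hemisphere.
\end{prop}

These propositions are proved in the next three sections.

\medskip
{\bf The proof of Theorem \ref{t1}}:

\textbf{Step 1}: Necessity. Let $(\hat u,c)$ be a solution and $\hat v$ its Legendre transform. By \eqref{r}, $c^{-1/k}\le r$. For $0<t<1$ we have $\hat v-tv\ge(1-t)h-o(|y|)$, so $\hat v-tv$ attains its minimum on $\overline{\Omega^*}$. Lemma \ref{contact} gives $tr\le c^{-1/k}$. Thus $c=c_k$.

Suppose $d>k$. Apply Lemma \ref{reg} to $\hat V$ on the closed cone over $\Omega^*\times\{1\}$. This cone contains $\mathcal R\times\{0\}$, where $\hat V=h$. The restrictions of $\hat V_\epsilon$ to $E$ satisfy $F^*\ge r-\epsilon$ on $\Gamma$, and converge uniformly to $h$ there.

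Let $\theta$ be a relatively interior point of $\Gamma$ at which $h|_E$ is twice differentiable. Touch $h|_\Gamma$ strictly from above at $\theta$ by a smooth $\varphi$ whose Hessian is as close as we wish to that of $h$. Then $\hat V_\epsilon-\varphi$ has local maximum points tending to $\theta$, so $F^*[\varphi](\theta)\ge r$. Hence $F^*[h|_E](\theta)\ge r$, which proves $\gamma_k\le c_k$.

\textbf{Step 2}: Existence. Take $\xi$ from Proposition \ref{barrier}. By \eqref{cmp}, for large $j$ the maximum of $\xi-v_j$ is attained in $B_R$. Hence $\xi\le v+C$ in $\Omega^*$. As $\epsilon$ is arbitrary, $\lim_{t\to\infty}v(t\theta)/t\ge h(\theta)$ on $\Gamma$.

When $y\to\infty$ in $\Omega^*$, the limit points of $y/|y|$ lie in $\Gamma$. Since $v$ is Lipschitz, $x\cdot y-v(y)\to-\infty$ for each $x\in\Omega$. So $\Omega'=\Omega$, and $u$ is a solution by Proposition \ref{interior}.

\textbf{Step 3}: Uniqueness. Fix one barrier $\xi$, with its constants $\delta$ and $R$. Let $L=G^{ab}(y,D^2v_j)D_{ab}$ in $\Omega_j^*$, where $G^{ab}=\p G/\p A_{ab}$. By homogeneity and concavity, $Lv_j=r_j$, and $L\phi\ge F^*[\phi]$ for convex $\phi$. Also $L(Dv_j)=-D_yG$.

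Put $\rho_j=(y-y_0)\cdot Dv_j-v_j$. By \eqref{Gy} and \eqref{obl},
\[
L\rho_j=r_j-(y-y_0)\cdot D_yG\le C,\qquad D_\nu\rho_j=\mu\,\nu^*\cdot(y-y_0)\ge\mu d_0.
\]
Let $g$ be smooth and convex, and write $\Lambda=w\,bD^2v_j\,b$. Differentiating $F^*(\Lambda)=1/F(\Lambda^{-1})$ and using the concavity of $F$, we get
\begin{align*}
L\big(g(Dv_j)\big)&=-Dg\cdot D_yG+r_j^2\,F^{ab}(\Lambda^{-1})\,(w^{-1}b^{-1}D^2g\,b^{-1})_{ab}\\
&\ge-C|Dg|+r^2w^{-2}(\det D^2g)^{1/n}.
\end{align*}
Suppose $|Dg|\le\eta d_0$ on $\bar\Omega_1$, and set
\[
\Psi_j=v_j-\xi+\eta\rho_j-g(Dv_j).
\]
Then $D_\nu\Psi_j>0$ on $\p\Omega_j^*$. If $\eta$ is fixed small, independently of $g$, then for large $j$
\begin{equation}\label{LPsi}
L\Psi_j\le r+2\delta-F^*[\xi]-r^2w^{-2}(\det D^2g)^{1/n}.
\end{equation}

To choose $g$, solve $\det D^2g=f$ with zero boundary values in a ball containing $2\bar\Omega_1$, where $f$ is smooth and positive. Alexandrov's estimate and convexity give $|Dg|\le C\|f\|_{L^1}^{1/n}$ on $\bar\Omega_1$; see \cite[Chapters 9 and 17]{GT}. As $\p\Omega$ is a null set, we can make $\|f\|_{L^1}$ as small as we like, and at the same time $f$ as large as we like on some neighborhood $\mathcal N$ of $\p\Omega$.

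With this choice, \eqref{LPsi} gives $L\Psi_j\le-\delta$ whenever $|y|\ge R$ or $Dv_j(y)\in\mathcal N$. For large $j$, the remaining points lie in $Du_j(\bar\Omega\setminus\mathcal N)$. By Proposition \ref{interior} and Step 2, they therefore lie in a fixed compact set $K\subset\Omega^*$.

Now let $\hat v$ be the Legendre transform of any solution, so that $F^*[\hat v]=r$ by Step 1. Let $\tau>0$ and $\Phi=\hat v-v_j-\tau\Psi_j$. Then $D_\nu\Phi<0$ on $\p\Omega^*_j$. For large $j$ we also have $L\Phi\ge r-r_j+\tau\delta>0$ outside $K$. So $\Phi$ attains its maximum in $K$.

The functions $\Psi_j$ are locally bounded, uniformly in $j$. Letting $j\to\infty$ and then $\tau\to0$, we see that $\hat v-v$ attains its maximum over $\Omega^*$ in $K$. By the strong maximum principle it is constant. \qed

\medskip
{\bf The proof of Theorem \ref{t2}}: If $\dim\Gamma<k$, then $\gamma_k=0<c_k$ and Theorem \ref{t1}(ii) applies. Otherwise let $\Omega$ be the ellipsoid with semiaxes $a,1,\dots,1$, with the long axis along some $\theta\in\Gamma$. The unit sphere shows that $c_k\le\binom nk$. All the curvatures $\kappa^E(\theta)$ equal $a$, so $\gamma_k\ge a^k$. For large $a$, Theorem \ref{t1}(i) excludes a solution. \qed

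\medskip
{\bf The proof of Theorem \ref{t3}}: Let $\phi$ be smooth and strictly convex on a bounded convex domain $K$, with $D\phi(K)=\R^n$. Such functions exist, for instance the Legendre transform of $\log\int_Ke^{x\cdot y}dx$.

The gradient image of $\phi^*+tw$ is $K+tB_1$. Hence $x\mapsto x+tD\phi/\sqrt{1+|D\phi|^2}$ is a diffeomorphism of $K$ onto $K+tB_1$. Its Jacobian is $\prod(1+t\kappa_i)$, and comparing coefficients gives
\begin{equation}\label{steiner}
\int_K\sigma_k(\kappa[M_\phi])\,dx=\mathcal V_k(K).
\end{equation}
Taking $\phi=u$ yields $c_k|\Omega'|=\mathcal V_k(\Omega')$. For $K\subset\Omega$, apply \eqref{steiner} to $u_j+\epsilon\phi$ and let $\epsilon\to0$. Fatou's lemma gives $r_j^{-k}|K|\le\mathcal V_k(K)$; compare \cite{T}. This proves the formula for $c_k$.

Put $q=\mathcal V_k(\Omega)/|\Omega|$, so that $q\ge c_k$. If a solution exists, then $c_k=q$ by \eqref{steiner}, and $\gamma_k\le q$ by Theorem \ref{t1}(i).

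Conversely, suppose $\gamma_k\le q$. By Theorem \ref{t2} we may assume $k<n$. Theorem \ref{t1}(i) applies on $\Omega'$. Thus the support functions of $\Omega'$ and $\Omega$ both satisfy $F^*\ge q^{-1/k}$ a.e. Averaging them over small rotations gives smooth support functions $h_0\le h_1$ with the same property.

Let $K_t$ be the body with support function $(1-t)h_0+th_1$. By concavity, $\sigma_k(\kappa[\p K_t])\le q$. The first variation formula gives
\[
\frac d{dt}\big(\mathcal V_k(K_t)-q|K_t|\big)=\int_{\p K_t}\big(\sigma_k(\kappa[\p K_t])-q\big)(h_1-h_0)\le0.
\]
Removing the averaging, we obtain
\[
0=\mathcal V_k(\Omega)-q|\Omega|\le\mathcal V_k(\Omega')-q|\Omega'|=(c_k-q)|\Omega'|.
\]
So $\gamma_k\le q=c_k$. As $\Gamma=\Sp^{n-1}$, Theorem \ref{t1} gives existence and uniqueness.

If \eqref{giusti} is strict, Proposition \ref{boundary} gives smoothness up to the equator. Conversely, if $V$ is smooth up to the equator, the strict form of \eqref{J} gives $F^*[h]>r$, that is, $\gamma_k<c_k$. \qed

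\section{Strict convexity and interior regularity}

In this section we prove Proposition \ref{interior}. Write $c_\infty=r_\infty^{-k}$. In the estimates, $c$ and $C$ denote positive constants.

\subsection{The contact sets}
Extend $u_j$ to $\R^n$ by $u_j(x)=\max_{\overline{\Omega_j^*}}(x\cdot y-v_j)$. Epi-convergence of convex functions is preserved by the Legendre transform \cite[Theorem 11.34]{RW}. So $u_j$ epi-converges to $u$, and the convergence is locally uniform in $\Omega'$.

The functions $u_j$ and $v_j$ are $C^1$ on $\R^n$. Each point outside $\Omega_j$ is the initial point of a ray, of direction $\nu^*$, on which $u_j$ is affine. Hence a function with positive definite Hessian can touch $u_j$ from below only in $\Omega_j$. The same holds for $v_j$ and $\Omega_j^*$. Passing to the limit, we obtain the following for smooth convex $\varphi$.
\begin{itemize}
\item If $\varphi$ touches $v$ from above in $\Omega^*$, then $F^*[\varphi]\ge r_\infty$ at that point. If $D^2\varphi>0$ and $\varphi$ touches $v$ from below anywhere in $\R^n$, then $F^*[\varphi]\le r_\infty$.
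\item If $\varphi$ touches $u$ from above in $\Omega'$, then $\sigma_k(\kappa[M_\varphi])\ge c_\infty$ at that point. If $D^2\varphi>0$ and $\varphi$ touches $u$ from below anywhere in $\{u<\infty\}$, then $\sigma_k(\kappa[M_\varphi])\le c_\infty$.
\end{itemize}

The next lemma adapts the argument of \cite{C90,C92} to operators that are not affine invariant. Let $\Pi_-(A)$ and $\Pi_+(A)$ be the products of the $k$ smallest and of the $k$ largest eigenvalues of $A$.

\begin{lemma}\label{face}
Let $\Pi$ be $\Pi_-$ or $\Pi_+$. Let $f:\R^n\to[0,+\infty]$ be convex and lower semicontinuous, and finite near a point $z_0$ of $\Sigma=\{f=0\}$. Suppose that $\Sigma$ contains no line. Suppose also that for each $L$ there is $C_L$ with the following property. If a strictly convex quadratic polynomial $\varphi$ locally touches $f$ at $z$, and $|z|+|D\varphi(z)|\le L$, then
\begin{enumerate}
\item[(a)] $\Pi(D^2\varphi)\ge1/C_L$ if it touches from above and $z$ lies in a fixed neighborhood of $z_0$;
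\item[(b)] $\Pi(D^2\varphi)\le C_L$ if it touches from below.
\end{enumerate}
Then $\dim\Sigma=0$ if $\Pi=\Pi_-$, and $\dim\Sigma\le n-k$ if $\Pi=\Pi_+$.
\end{lemma}
\begin{proof}
Suppose not. Choose a unit vector $e$ such that $z\cdot e$ is nonconstant on $\Sigma$ and has compact sublevel sets in $\Sigma$. Place the origin at a minimum point of $z\cdot e$ on $\Sigma$. Put $t=z_0\cdot e+1$ and
\[
g=f-\epsilon(t-z\cdot e),\qquad S_\epsilon=\{g\le0\}.
\]
As $\epsilon\downarrow0$, the closed convex sets $S_\epsilon$ decrease to the compact set $\Sigma\cap\{z\cdot e\le t\}$, and so converge to it in the Hausdorff distance. This set has the same affine hull as $\Sigma$. For small $\epsilon$ we have $g\ge-2t\epsilon$ on $S_\epsilon$, and $S_\epsilon\supset B_{c\epsilon}(z_0)$.

By John's lemma there is $Q(z)=A(z-z_\epsilon,z-z_\epsilon)$ with
\[
\{Q\le\epsilon\}\subset S_\epsilon\subset\{Q\le n^2\epsilon\}.
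\]
The eigenvalues $\lambda_1\le\dots\le\lambda_n$ of $A$ then satisfy
\begin{equation}\label{A}
c\epsilon\le\lambda_i\le C/\epsilon,\qquad \lambda_i\le C\epsilon\ \text{ for }i\le\dim\Sigma,\qquad A^{-1}(e,e)\ge c/\epsilon.
\end{equation}

Contract $\{Q\le\epsilon\}$ toward $z_0$ by a small fixed factor $\delta$. This gives an ellipsoid $\{Q'\le\delta^2\epsilon\}\subset S_\epsilon$ close to $z_0$, where $Q'$ is a translate of $Q$. On it, $g-3t\delta^{-2}Q'$ has an interior maximum. Since $f$ is Lipschitz near $z_0$, (a) gives $\Pi(A)\ge c$.

Next fix $\tau\in(0,1)$, and let
\[
\varphi=\frac{t}{4n^2}Q-\frac{t\epsilon}2+2t\epsilon\Big(\frac{(z\cdot e)^2}{\tau^2}-\frac{2z\cdot e}\tau\Big),\qquad S'=S_\epsilon\cap\{z\cdot e\le\tau\}.
\]
For small $\epsilon$ we have $z\cdot e\ge-\tau/100$ on $S'$, and so $\varphi<0$ on $S'$. Moreover $\varphi<-2t\epsilon\le g$ on $S'\cap\{z\cdot e=\tau\}$, and $\varphi(0)>-t\epsilon=g(0)$. Thus $g-\varphi$ has a negative minimum on $S'$, at a point with $z\cdot e<\tau$. As $g>0$ outside $S_\epsilon$, this is a local minimum in $\R^n$.

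At that point $|D\varphi|\le C\sqrt{\epsilon\lambda_n}+C\epsilon/\tau\le C$. By (b), for $\epsilon\le\epsilon(\tau)$,
\[
\Pi(A')\le C,\qquad A'=A+\epsilon\tau^{-2}e\otimes e,
\]
with $C$ independent of $\tau$.

On the other hand, \eqref{A} gives
\[
\frac{\det A'}{\det A}=1+\epsilon\tau^{-2}A^{-1}(e,e)\ge c\tau^{-2}.
\]
We claim that the eigenvalues not occurring in $\Pi$ satisfy $\lambda_i(A')\le C\lambda_i$. If $\Pi=\Pi_-$, then $\Pi(A)\ge c$ gives $\lambda_i\ge c$ for $i\ge k$, so $\lambda_i(A')\le\lambda_i+\epsilon\tau^{-2}\le2\lambda_i$. If $\Pi=\Pi_+$ and $i\le n-k$, then $i+1\le\dim\Sigma$, and interlacing gives $\lambda_i(A')\le\lambda_{i+1}\le C\epsilon\le C\lambda_i$.

Hence $\Pi(A')\ge c\tau^{-2}\Pi(A)\ge c\tau^{-2}$. For small $\tau$ this is a contradiction.
\end{proof}

The function $v$ is not affine on any line. Otherwise it would be affine on all parallel lines, and could be touched from above in $\Omega^*$ by a function with singular Hessian. Let $y\in\Omega^*$ and $x\in\p v(y)$. By Lemma \ref{face} with $\Pi_-$, the function $z\mapsto v(z)-x\cdot z$ has $y$ as its only minimum point.

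This function therefore grows linearly, and so does $v(z)-x'\cdot z$ for $x'$ near $x$. All such $x'$ lie in $\bar\Omega\cap\{u<\infty\}$. Thus $x\in\Omega'$ and $y\in\p u(x)$. We have shown that
\begin{equation}\label{onto}
\Omega^*\subset\p u(\Omega')\subset\overline{\Omega^*}.
\end{equation}
In particular $u$ is not affine on any line. By Lemma \ref{face} with $\Pi_+$, every contact set of $u$ that meets $\Omega'$ has dimension at most $n-k$.

\subsection{The interior curvature estimate}
Let $\ell$ be a supporting affine function of $u$ at $x_0\in\Omega'$. Choose orthogonal coordinates $x-x_0=(x',x'')\in\R^{n-k}\times\R^k$ with $\{u=\ell\}\subset\{x''=0\}$. Take a cylinder $\mathcal Q=\{|x'|\le\rho,\ |x''|\le\rho\}\subset\Omega'$. Following an idea of Mooney \cite{M}, we put
\[
\omega=\ell+\delta\big(B|x''|^2-|x'|^2+\rho^2/2\big),\qquad \eta=\omega-u_j.
\]
On the part of $\p\mathcal Q$ where the bracket is nonnegative we have $x''\neq0$, so $u-\ell$ has a positive minimum there. Given $B$, we can thus fix $\delta>0$ so that, for large $j$, $\eta<0$ on $\p\mathcal Q$ and $\eta(x_0)\ge c$. The gradients $Du_j$ are uniformly bounded on $\mathcal Q$.

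We compute on $M_{u_j}$, in a frame in which the second fundamental form $h_{ab}$ is diagonal with $\kappa_1\ge\dots\ge\kappa_n>0$. Let $\mathcal L=F^{ab}\nabla_{ab}$. We have $F^{11}\le\dots\le F^{nn}$ and $F^{11}\kappa_1\ge c$. Also $F^{kk}\ge c\sum F^{ii}$, since $\p\sigma_k/\p\kappa_k\ge\kappa_1\cdots\kappa_{k-1}$.

The form $|x''|^2$ has $k$ eigenvalues at least $c$ on each tangent space. For large $B$ it follows that
\[
\mathcal L\eta\ge2\delta\Big(cBF^{kk}-\sum F^{ii}\Big)-C\ge-C.
\]
Moreover $\mathcal LN_{n+1}=-N_{n+1}\sum F^{ii}\kappa_i^2$. The Simons identity and the concavity of $F$ give
\[
\mathcal Lh_{11}=-F^{ab,pq}h_{ab1}h_{pq1}+\sum F^{ii}\kappa_1\kappa_i(\kappa_1-\kappa_i)\ge\frac2{\kappa_1}\sum(F^{ii}-F^{11})h_{11i}^2.
\]

As in \cite{CW,SUW}, consider a maximum point of
\[
\log\kappa_1+4\log\eta-\tfrac12\log N_{n+1}
\]
on $\mathcal Q\cap\{\eta>0\}$. Put $a_i=h_{11i}/\kappa_1$, $p_i=\eta_i/\eta$ and $q_i=\nabla_i\log N_{n+1}$. Then $a_i+4p_i=q_i/2$, and
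\[
0\ge\frac12F^{11}\kappa_1^2-\frac C\eta+\sum_i\Big[2(F^{ii}-F^{11})a_i^2+F^{ii}\big(\tfrac12q_i^2-a_i^2-4p_i^2\big)\Big].
\]
If $F^{ii}\ge4F^{11}$, the $i$-th bracket is nonnegative, because $4p_i^2\le a_i^2/2+q_i^2/8$. Otherwise it is at least $-CF^{11}/\eta^2$, because $a_i^2\le32p_i^2+q_i^2/2$. Hence $\eta\kappa_1\le C$ at the maximum point, and $D^2u_j$ is uniformly bounded near $x_0$.

The equations are then uniformly elliptic near $x_0$. The Evans--Krylov and Schauder estimates give $u_j\to u$ in $C^\infty_{\rm loc}(\Omega')$.

Finally we use the constant rank theorem of Bian--Guan \cite{BG}. Let $\phi$ be a smooth convex solution of $H(D^2\phi,D\phi)=0$ in a domain. Suppose that $H$ is smooth and elliptic along $\phi$, that $H(0,D\phi)\ne0$, and that $H(A^{-1},p)$ is convex in $A>0$ for each $p$. The theorem says that $D^2\phi$ has constant rank.

In our case $H(A^{-1},p)=G(p,A)^{-k}-c_\infty$ is convex in $A$. By \eqref{onto} and Sard's theorem, the rank of $D^2u$ is $n$. So $Du(\Omega')$ is open, and by \eqref{onto} it equals $\Omega^*$. This proves Proposition \ref{interior}. \qed

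\section{The barriers from slices}

\subsection{Averaging the slices}
The horizontal slices of a cap with $\sigma_k\le c$ may have $\sigma_k>c$. The following lemma shows that the cylinder over the cap nevertheless contains a cylinder with $\sigma_k<c$.

\begin{lemma}\label{slices}
Let $m>k$, and let $K\subset\R^m$ be a convex body with $0$ in its interior. Let $V(y,s)$ be smooth, convex and homogeneous on $\R^m\times(0,\infty)$, with $F^*[V]\ge r$ and $D_yV\in K$. Then $K$ contains a convex body whose support function $h_0$ is smooth and satisfies $F^*[h_0]>r$ on $\Sp^{m-1}$.
\end{lemma}
\begin{proof}
Subtracting a multiple of $s$, we may assume $V(0,1)=0$. For $|\theta|=1$, let $A$ be the restriction of $D^2V(\theta,s)$ to $\theta^\perp\times\R$. Let $S=S[V]$ be its Schur complement on $\theta^\perp$:
\begin{equation}\label{schur}
S(\zeta,\zeta)=\min_{\tau\in\R}A\big((\zeta,\tau),(\zeta,\tau)\big).
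\end{equation}

\textbf{Step 1}: A pointwise inequality. Applying \eqref{J} to the projection of $\theta^\perp\times\R$ onto $(\theta,s)^\perp$, we get
\[
F^*(A)\ge r_s:=r(1+s^2)^{-3/2}.
\]
We can write $A^{-1}=A_0+V_{ss}^{-1}e_s\otimes e_s$, where $A_0\ge0$ restricts to $S^{-1}$ on $\theta^\perp$. With $\beta=F^*(S)$, this gives
\[
r_s^{-k}\ge\sigma_k(S^{-1})+\frac{\sigma_{k-1}(S^{-1})}{V_{ss}}\ge\beta^{-k}\Big(1+\frac\beta{V_{ss}}\Big).
\]
Therefore $\beta\ge r_s$, and then
\begin{equation}\label{gain}
F^*(S[V])\ge r_s(1+r_s/V_{ss})^{1/k}.
\end{equation}

\textbf{Step 2}: Vertical dilations. Let $\bar V(y,s)=\int_1^2V(y,\lambda s)\,d\lambda$. By \eqref{schur},
\[
S[\bar V](\theta,s)\ge\int_1^2S[V](\theta,\lambda s)\,d\lambda.
\]
The right side of \eqref{gain} is convex in $V_{ss}$. So the concavity of $F^*$ and Jensen's inequality give
\[
F^*(S[\bar V])\ge r_{2s}(1+r_{2s}/a)^{1/k},\qquad a=\frac{V_s(\theta,2s)-V_s(\theta,s)}s.
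\]
The functions $V(\cdot,s)$ are uniformly Lipschitz and depend convexly on $s$. Hence they converge uniformly on $\Sp^{m-1}$ as $s\to0$, and $sV_s\to0$ uniformly. Thus $a=o(s^{-2})$, whereas $r_{2s}=r-O(s^2)$. Consequently there are $s_0,\delta>0$ such that
\begin{equation}\label{strict}
F^*(S[\bar V])>r\ \text{ for }0<s\le s_0,\qquad F^*(S[\bar V])\ge r+\delta\ \text{ for }s_0/2\le s\le s_0.
\end{equation}

\textbf{Step 3}: Horizontal slices. To make all slices smooth, put $W=\bar V+\epsilon U$ with $0<\epsilon\le1$, where
\[
U(y,s)=\sup_{|x|<1}\big(x\cdot y+s\log(1-|x|^2)\big).
\]
The height $t(\theta,s)=-W_s(\theta,s)$ decreases from $+\infty$ to $0$ as $s$ runs over $(0,\infty)$. For $t>0$ the function
\[
H_t(y)=\min_{s>0}\,(W(y,s)+ts)
\]
is therefore the smooth support function of a convex body in $K+\epsilon\bar B_1$. At $t=t(\theta,s)$ we have $D^2H_t|_{\theta^\perp}=S[W]\ge S[\bar V]$.

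Let $t_0=t(\theta,s_0)$. There are $\tau>0$ and a compact interval $I\subset(0,\infty)$, both independent of $\theta$ and $\epsilon$, with $t(\theta,s_0/2)\ge t_0+\tau$ and $[t_0,t_0+\tau]\subset I$. By \eqref{strict}, the quantity $F^*[H_t](\theta)-r$ is at least $\delta$ on $[t_0,t_0+\tau]$ and is positive for larger $t$. For $t<t_0$ it is at least $-r$. Hence
\[
\int_I\big(F^*[H_t](\theta)-r\big)e^{Lt}\,dt\ge L^{-1}e^{Lt_0}\big(\delta(e^{L\tau}-1)-r\big).
\]
Fix $L>0$ so that the last factor is at least $1$. By concavity, the average $\int_IH_te^{Lt}dt\big/\int_Ie^{Lt}dt$ satisfies $F^*\ge r'$, where $r'>r$ does not depend on $\epsilon$. It is the support function of a body in $K+\epsilon\bar B_1\subset(1+C\epsilon)K$. It remains to divide by $1+C\epsilon$ and take $\epsilon$ small.
\end{proof}

\begin{lemma}\label{gap}
If $d>k$, there are $r'>r$ and a convex homogeneous function $q$ on $E$ such that $F^*[q]\ge r'$ a.e.\ and $q<h$ on $\Gamma$.
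\end{lemma}
\begin{proof}
Let $E_0=\mathcal R\cap(-\mathcal R)$ and $m=\dim E_0$. Write $y=(y',y'')\in E$ with $y'\in E_0$ and $y''\perp E_0$. There is a linear function on $E$ that vanishes on $E_0$ and is positive on $\mathcal R\setminus E_0$. We may subtract a large multiple of it from $q$, and we may multiply $q$ by a number close to $1$. So it suffices to find $r'>r$ and, for every $\epsilon>0$, a convex homogeneous $q$ with
\[
F^*[q]\ge r'\ \text{ a.e.},\qquad q\le h+\epsilon\ \text{ on }E_0\cap\Sp^{n-1}.
\]

If $m<k$, take $q=\rho|y|+B|y''|$, where $B_\rho\subset\Omega$. All but $m$ of its radii are at least $B$, so $F^*[q]\to\infty$ uniformly as $B\to\infty$.

Let $m\ge k$. Choose $y_1\in\Omega^*\cap E_0^\perp$, and restrict $s\,v(y/s)$ to the half-space $E_0+\R_+(y_1,1)$. In orthonormal coordinates this gives a smooth convex function $V_1(y',s)$, $s>0$, with $F^*[V_1]\ge r$. Its gradient in $y'$ lies in the projection of $\Omega$ onto $E_0$, and $V_1(\cdot,0)\le h$.

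By Lemma \ref{slices} there is a smooth support function $h_0\le h$ on $E_0$, with positive radii and $F^*[h_0]>r$. (If $m=k$, take $h_0=\rho|y'|$, for which $F^*=+\infty$.) When $m=d$, we take $q=h_0$.

Suppose finally that $k\le m<d$. Then $m<n$, so $F^*[V_1]>r$ for $s>0$ by the strict form of \eqref{J}. Let $x_0$ be an interior point of the body with support function $h_0$, and put
\[
U(y',s)=x_0\cdot y'+\sqrt{(h_0(y')-x_0\cdot y')^2+B^2s^2}.
\]
This function is convex. At $s=0$ its radii are those of $h_0$, together with one of size comparable to $B^2$. For large $B$, therefore, $F^*[U]\ge r+\delta$ near $s=0$, with $\delta>0$.

For small $t>0$, the function $V_2=(1-t)V_1+tU$ now satisfies $F^*[V_2]\ge r''>r$ a.e.\ in the half-space. The gain comes from $U$ near $s=0$ and from $V_1$ elsewhere. Also $V_2(\cdot,0)\le h$.

Let $V_3$ be the regularization of $V_2$ given by Lemma \ref{reg}, and define
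\[
q(y',y'')=V_3(y',|y''|)+B'|y''|.
\]
For $B'>\sup|\p_sV_3|$ this function is convex. At a unit vector with $y''\ne0$, its radii are those of $V_3$ together with $d-m-1$ copies of $(B'+\p_sV_3)/|y''|$. Hence $F^*[q]\ge r''-2\epsilon$ for large $B'$, and the lemma follows.
\end{proof}

\subsection{The proof of Proposition \ref{barrier}}
If $\Gamma=\emptyset$, then $\Omega^*$ is bounded and we take $\xi=0$. So let $\Gamma\ne\emptyset$, and assume $\epsilon<\min_\Gamma h$.

\textbf{Step 1}: The barrier in $E$. We look for a homogeneous function $p$, smooth near $\Gamma$ in $E$, such that at every $\theta\in\Gamma$
\begin{equation}\label{p}
D^2p|_{\theta^\perp}>0,\qquad F^*[p]>r,\qquad Dp\in\Omega_E,\qquad p\ge h-\epsilon.
\end{equation}
If $d\le k$, then $F^*[p]=+\infty$, and we use a smooth positively curved body in $\Omega_E$ that is close to $\Omega_E$.

If $d>k$, it suffices to find a convex homogeneous $p_0$ on $E$ with
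\[
F^*[p_0]\ge r'>r,\qquad Dp_0\in\overline{\Omega_E},\qquad p_0\ge h-\epsilon/2\qquad\text{a.e.\ on }\Gamma.
\]
Indeed, we can then multiply $p_0$ by a number slightly less than $1$ and apply Lemma \ref{reg} on $\mathcal R$.

If $\gamma_k<c_k$, take $p_0=h|_E$. If $\gamma_k=c_k$, take $p_0=(1-t)h|_E+tq$, with $q$ from Lemma \ref{gap} and $t>0$ small. Only the condition on $Dp_0$ needs to be checked.

If $\Gamma$ is a great sphere, then $p_0\le h$ on all of $E$, and the condition holds. If $\p\Omega$ is $C^1$, so is $\p\Omega_E$, and $\theta$ is its normal at $x=D(h|_E)(\theta)$. The vectors $z=Dq(\theta)-x$ are bounded, and $z\cdot\theta=(q-h)(\theta)\le-c$ on $\Gamma$. Thus $Dp_0=x+tz\in\Omega_E$ for small $t$, uniformly in $\theta$.

\textbf{Step 2}: Extension to $\R^{n+1}$. Now write $y=(y',y'')\in E\times E^\perp$. By convexity and a partition of unity, there is a smooth $E^\perp$-valued function $a$ near $\Gamma$ with $Dp(\theta)+a(\theta)\in\Omega$. Put
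\[
P(y,s)=p(y')+a\Big(\frac{y'}{|y'|}\Big)\cdot y''+B\,\frac{|y''|^2+s^2}{|y'|}.
\]
At $Z=(\theta,0)$ with $\theta\in\Gamma$ we have $D_yP\in\Omega$. The form $D^2P|_{Z^\perp}$ has diagonal blocks $D^2p|_{\theta^\perp}$ and $2BI$, and its off-diagonal block does not depend on $B$. For large $B$ it is positive definite, and its inverse tends to $(D^2p|_{\theta^\perp})^{-1}\oplus0$ as $B\to\infty$. By \eqref{p}, we can fix $B$ and $\delta>0$ so that $F^*[P]\ge r+3\delta$ and $D_yP\in\Omega$ near $\Gamma\times\{0\}$.

The function $\zeta(y)=P(y,1)$ is thus defined on $\overline{\Omega^*}\setminus B_{R_1}$ for some $R_1$. It has these two properties there, and it tends to $+\infty$ at infinity. Choose $C>\max_{|y|=R_1}\zeta$ and a smooth convex $\chi$ with $\chi=0$ on $(-\infty,C]$ and $\chi'=1$ on $[C+1,\infty)$. Let $\xi=\chi(\zeta)$, extended by zero to $\Omega^*\cap B_{R_1}$. Since $0\in\Omega$, we have $D\xi=\chi'D\zeta\in\Omega$. The remaining properties are clear. \qed

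\subsection{A critical domain without a solution}

\begin{prop}\label{example}
Let $n=2$, $k=1$ and $\Omega^*=(a,\infty)^2$. Let $\Omega$ be the union of the rectangle $(-1,0]\times(0,1)$ and the quarter disc $\Omega_0=\{x_1>0,\ x_2>0,\ |x|<1\}$. For large $a$ we have $\gamma_1=c_1=1$, and \eqref{eq}--\eqref{bc} has no solution.
\end{prop}
\begin{proof}
Here $\Gamma$ is a quarter circle and $h=1$ on $\Gamma$, so $\gamma_1=1$. Put
\[
\ell(y)=y_1+y_2-|y|/2,\qquad\xi_1=|y|-2\log\ell.
\]
On $\Omega^*$ we have $|y|/2\le\ell\le|y|$. Hence $\p_i\xi_1\ge(y_i-4)/|y|$ and $|D\xi_1|^2=1-4/|y|+O(|y|^{-2})$. So $D\xi_1\in\Omega_0$ on $\overline{\Omega^*}$ when $a$ is large.

The associated homogeneous function is $V=|y|+2s\log(s/\ell)$. In the notation of Lemma \ref{slices}, $V_{ss}=2/s$, $V_{ys}=O(1)$ and $S=1+s/\ell(\theta)\ge1+s$. Therefore
\[
\operatorname{tr}A^{-1}=1/S+s/2+O(s^2)\le1-s/2+O(s^2).
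\]
Thus $F^*[\xi_1]>1$ on $\overline{\Omega^*}$ for large $a$, and $c_1\le1$.

By Theorem \ref{t1}(i) applied on $\Omega'$, the arc of $\p\Omega'$ with normals in $\Gamma$ has radius of curvature at least $1/c_1$. Its height is therefore at least $1/c_1$. As $\Omega$ has height $1$, we get $c_1=1$.

Suppose there is a solution, and let $\hat v$ be its Legendre transform. Then $\hat v=|y|+o(|y|)$ on $\Omega^*$. Put
\[
\xi_2=y_2-\frac{y_1}4+\frac{3(y_1^2+1)}{y_2},\qquad \mathcal D=\{y\in\overline{\Omega^*}:y_1\le\epsilon y_2,\ y_2\ge R\}.
\]
Take $\epsilon$ small and $R$ large. On $\mathcal D$, the value $F^*[\xi_2]$ is then close to $3$, and $D\xi_2-\tau e_2\in\Omega$ for $0<\tau<1/2$. Moreover $\hat v-\xi_2\ge y_1/8-o(|y|)$ there.

So $\hat v-\xi_2+\tau y_2$ attains its minimum on $\mathcal D$. By Lemma \ref{contact}, this happens where $y_1=\epsilon y_2$ or $y_2=R$, and on that set $\hat v-\xi_2$ is bounded below. Letting $\tau\to0$, we obtain $\hat v\ge\xi_2-C\ge|y|-y_1/2-C$ on $\mathcal D$. The last bound also holds on the rest of $\Omega^*$, because $\hat v=|y|+o(|y|)$.

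It follows that $\hat v-(\xi_1-y_1/2)\ge2\log\ell-C$, so this function attains its minimum on $\overline{\Omega^*}$. But $D\xi_1-e_1/2\in\Omega$ and $F^*[\xi_1]>1$. This contradicts Lemma \ref{contact}.
\end{proof}

\section{$C^2$ estimates on the hemisphere}

In this section we prove Proposition \ref{boundary}. Let $S$ be the closed hemisphere. We identify functions on $S$ with their homogeneous extensions, and write $\Lambda[\phi]=\nabla^2\phi+\phi I$. The function $V$ associated with the solution is continuous on $S$ and equals $h$ on $\p S$. In the interior it is smooth and satisfies $F^*[V]=r$. We will identify it with the smooth solution of an auxiliary Dirichlet problem. The estimates follow the scheme of \cite{CNS}, and use rotation fields as in \cite{HQWW}.

\subsection{An auxiliary problem}
Let $\phi_0$ be a smooth strictly convex defining function of $\Omega$. Let $\underline V$ be the support function of $\{\phi_0(x)+x_{n+1}^2/B^2\le0\}$. It is smooth, has positive radii, and equals $h$ on $\p S$. Since $F^*[h]>r$, for large $B$ we have
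\begin{equation}\label{between}
r<F^*[\underline V]<F^*[h]\quad\text{on }\p S.
\end{equation}

Choose a smooth $\chi\ge0$ that vanishes near $\p S$ and equals $1$ on a polar cap containing $\{F^*[\underline V]\le r\}$. Put
\[
\psi(Z,z)=r\exp\big(\chi(Z)(z-V(Z))\big).
\]
This function is smooth on $S\times\R$, and is convex and nondecreasing in $z$. After subtracting a large multiple of $s$ from $\underline V$, we have $f:=F^*[\underline V]-\psi(Z,\underline V)>0$ on $S$. For $t\in[0,1]$ we consider
\begin{equation}\label{Dir}
F^*[U]=\psi(Z,U)+(1-t)f,\quad\Lambda[U]>0\ \text{ on }S,\qquad U=h\ \text{ on }\p S.
\end{equation}
For $t=0$, the function $\underline V$ is a solution.

The linearized operator is $\mathcal L\phi=F^{*ij}\Lambda_{ij}[\phi]-\psi_z\phi$. It satisfies $\mathcal Ls=-\psi_zs\le0$ and $\mathcal Ls\not\equiv0$, and this gives the maximum principle. Indeed, suppose that $\mathcal L\phi\ge0$, that $\phi\le0$ on $\p S$, and that $\tau=\sup\phi/s>0$. Then $\tau s-\phi$ is a nonnegative supersolution that does not vanish identically. Hopf's lemma gives $\tau s-\phi\ge cs$, contrary to the choice of $\tau$.

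Hence $\mathcal L$ is invertible, and the set of $t$ for which \eqref{Dir} has a smooth solution is open. It remains to prove a priori estimates for $t\ge t_0>0$.

Let $\mathcal T=\sum F^{*ii}\ge F^*(I)$. By the concavity of $F^*$ and the convexity of $\psi$, for small $\delta=\delta(t_0)>0$ we have
\begin{equation}\label{sub}
\mathcal L(\underline V-U)\ge F^*(\Lambda[\underline V]-\delta I)+\delta\mathcal T-F^*[\underline V]+tf\ge\delta\mathcal T.
\end{equation}
In particular $U\ge\underline V$.

The function $U(\cdot,1)$ is convex, with gradient in $\bar\Omega$. So at some point of the cap $\{\chi=1\}$ it is touched from above by a paraboloid with bounded Hessian. The equation gives $U\le C$ at that point, and hence $U(0,1)\le C$. By convexity, $U\le h(y)+Cs$. Consequently
\[
0\le U-\underline V\le Cs,\qquad |DU|\le C.
\]

\subsection{The second derivatives}
The equator is totally geodesic, so the tangential block of $\Lambda[U]$ on $\p S$ is $\Lambda[h]$.

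Let $T$ be an infinitesimal rotation that fixes the pole. By rotation invariance, $\mathcal L(TU)$ is bounded. Thus $|\mathcal LT(U-\underline V)|\le C\mathcal T$, and $T(U-\underline V)=0$ on $\p S$. By \eqref{sub},
\[
|T(U-\underline V)|\le C(U-\underline V)\le Cs.
\]
This bounds the mixed entries of $\Lambda[U]$ on $\p S$.

If the double normal entry tended to infinity, $F^*[U]$ would tend to $F^*[h]$. This is impossible by \eqref{between}, because $F^*[U]\le F^*[\underline V]$ on $\p S$. So $\Lambda[U]$ is bounded on $\p S$.

Let $\Theta=\operatorname{tr}\Lambda[U]$. We use the identity $\nabla_{ii}\Lambda_{jj}=\nabla_{jj}\Lambda_{ii}+\Lambda_{jj}-\Lambda_{ii}$ and the concavity of $F^*$ to obtain
\[
F^{*ij}\nabla_{ij}\Theta\ge(\mathcal T+\psi_z)\Theta-C.
\]
Hence $\Theta\le C$ on $S$. As $F^*[U]\ge c$, we conclude that $cI\le\Lambda[U]\le CI$. The Evans--Krylov estimates up to the boundary and the Schauder theory now bound all derivatives. So \eqref{Dir} has a solution $U\in C^\infty(S)$ for $t=1$.

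It remains to show that $U=V$. Both functions solve $F^*[\phi]=\psi(Z,\phi)$ in the open hemisphere. Denote them by $U_1,U_2$ in either order, and let $\mathcal L$ be the linearization at $U_2$. By concavity and \eqref{sub}, the function
\[
\phi=U_1-U_2+\epsilon(\underline V-U_2-\delta/2)
\]
satisfies $\mathcal L\phi>0$. It is negative near $\p S$.

If $\phi$ were positive somewhere, then $\phi-\tau s$ would have an interior maximum equal to zero for some $\tau>0$. This is impossible, since $\mathcal L(\phi-\tau s)>0$. Letting $\epsilon\to0$ gives $U_1\le U_2$. Therefore $V=U$, and Proposition \ref{boundary} is proved. \qed

\end{document}
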